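\documentclass[12pt, a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{lmodern}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{assump}[thm]{Assumption}

\newcommand{\IP}{\mathbb{P}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\kP}{\mathfrak{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Law}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dtv}{\mathrm{d}_{\mathrm{TV}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{A short proof of the uniform closeness of local times
of Markov chains and i.i.d.\ sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\footnotesize
Suppose that the initial and transition densities of a Markov chain,
taken with respect to its invariant law, are within~$\eps$ of~$1$.
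We show that at every time its field of local times is within~$4\eps$,
in total variation, of the field of an i.i.d.\ sample from the invariant
law. This implies the main theorem of de~Bernardini, Gallesco and Popov,
and removes from it both the regularity assumptions and the dependence
on the size of the state space. The proof consists of the chain rule for
relative entropy and the computation of one variance.
\end{abstract}

\section{Introduction}
\label{intro}

The aim of this note is to give a short proof of a theorem of
de~Bernardini, Gallesco and Popov~\cite{BGP18}: if a Markov chain is
nearly stationary after one step, then its local times are close in total
variation to those of an i.i.d.\ sequence, however long the two processes
run. The proof in~\cite{BGP18} builds a coupling from regeneration blocks
and the soft local times of~\cite{PT15}, and controls it by bracketing
numbers and a concentration inequality for empirical processes. The same
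authors later adapted that coupling to random interlacements~\cite{BGP19}.
None of these tools is needed here.

The idea can be seen on the two-state example of~\cite{BGP18}. Take a
stationary chain on $\{-1,1\}$ that keeps its sign with probability
$\frac{1+\eps}{2}$, write down a word of~$n$ consecutive states, and erase
a uniformly chosen letter. How much does the rest of the word say about
that letter? If the gap is visible, its two neighbours carry information
of order~$\eps^2$. If the gap is closed up, we must average over its~$n$
possible positions. The bias then drops from order~$\eps$ to order
$\eps/\sqrt{n}$, and the information to order $\eps^2/n$. Now, the local
times do not change when the word is randomly shuffled. If the shuffled
word is read letter by letter, each new letter is a uniformly chosen one,
and we know no more about it than an observer of the closed-up word does.
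Adding the~$n$ contributions, we expect the shuffled word to have relative
entropy $O(\eps^2)$ with respect to an i.i.d.\ word. Below we carry out
this plan on a general state space.

Both steps have precedents. The chain rule is combined with
exchangeability in information-theoretic proofs of finite de~Finetti
theorems; see~\cite{GK21} and~\cite{BGK23}, the latter of which traces its
argument to quantum information theory. That hiding a point at a random
position turns a likelihood ratio into an average is familiar, for
independent samples, from the shuffle model of differential privacy;
see e.g.~\cite{BBGN19}, and~\cite{SCW25} for bounds on mutual information.
For shuffled independent, non-identically distributed variables, bounds
uniform in~$n$ on the divergence from an i.i.d.\ sequence were obtained by
Tang and Polyanskiy~\cite{TP23} and by Han and Niles-Weed~\cite{HNW24}.
What we add is the comparison of a Markov trajectory with one point deleted
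to a trajectory of the same chain that is one step shorter. For this pair,
the variance of the likelihood ratio can be computed directly.

\section{Notations and results}
\label{notations}

Let $(\Sigma,\B)$ be a standard Borel space, for instance a compact metric
space. Let $X=(X_i)_{i\geq1}$ be a Markov chain on~$\Sigma$ with invariant
probability measure~$\Pi$, initial law $\nu(x)\Pi(dx)$ and transition
kernel $\kP(x,dy)=p(x,y)\Pi(dy)$, where~$p$ is jointly
measurable.\footnote{This is automatic in the setting of~\cite{BGP18}. One
may replace~$\Sigma$ by the support of~$\Pi$. There $p(x,y)$ is continuous
in~$y$, and it is measurable in~$x$, being the limit of $\kP(x,B)/\Pi(B)$
along balls~$B$ shrinking to~$y$.}
Our only hypothesis is

\begin{assump}
\label{assump}
For some $\eps\in(0,1)$, we have $|p(x,y)-1|\leq\eps$ and
$|\nu(x)-1|\leq\eps$ for all $x,y\in\Sigma$.
\end{assump}

Let $Y=(Y_i)_{i\geq1}$ be i.i.d.\ with law~$\Pi$. We identify the local
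time field of a process~$\xi$ at time~$n$ with the point measure
$L_n^\xi=\sum_{i=1}^n\delta_{\xi_i}$. All we use is that it is a symmetric
measurable function of $(\xi_1,\dots,\xi_n)$. We write $\Law(U)$ for the
law of~$U$, and
\[
\dtv(U,V)=\sup_A\big(\IP[U\in A]-\IP[V\in A]\big),
\]
the supremum being over measurable sets. The main result is

\begin{thm}
\label{Main_Thm}
Under Assumption~\ref{assump}, for every $n\geq1$,
\[
\dtv(L_n^X,L_n^Y)\leq 4\eps .
\]
\end{thm}

The main theorem of~\cite{BGP18} assumes in addition that
$\eps\leq\frac12$, that~$\Sigma$ is a compact metric space covered by
$\varphi r^{-\beta}$ balls of radius~$r$ for each $r\in(0,1]$ (with
$\varphi\geq1$, $\beta\geq0$), and that each $p(x,\cdot)$ is
$\gamma$-H\"older with constant~$\kappa$. It bounds the same distance by
\[
K\eps\sqrt{1+\ln(\varphi2^\beta)
+\frac{\beta}{\gamma}\ln\Big(\frac{\kappa\vee(2\eps)}{\eps}\Big)},
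\]
with a universal constant~$K$. The square root is at least~$1$, so
Theorem~\ref{Main_Thm} gives that theorem in full, with $K=4$.
The order~$\eps$ cannot be improved: in the example of
Section~\ref{intro} we have $p(x,y)=1+\eps xy$, and
$\dtv(L_2^X,L_2^Y)\geq\IP[X_1=X_2]-\IP[Y_1=Y_2]=\eps/2$.

The second theorem of~\cite{BGP18} says that, for any $\eps<1$, the
distance is at most $1-K'$, for a non-explicit
$K'=K'(\beta,\varphi,\kappa,\gamma,\eps)>0$ that decreases in~$\eps$.
Our argument gives this too, with an explicit constant depending
on~$\eps$ alone.

\begin{thm}
\label{Thm2}
Under Assumption~\ref{assump}, for every $n\geq1$,
\[
\dtv(L_n^X,L_n^Y)\leq
1-\frac{1-\eps}{2}\exp\Big(-\frac{18\eps^2}{1-\eps}\Big).
\]
\end{thm}

For probability measures $\mu\ll\mu'$, let
$D(\mu\,\|\,\mu')=\int\ln\frac{d\mu}{d\mu'}\,d\mu$ be the relative entropy
(it is $+\infty$ without absolute continuity), and let
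$I(U;V)=D(\Law(U,V)\,\|\,\Law(U)\otimes\Law(V))$ be the mutual information.
We quote only the following textbook facts; see Chapters~2--4
of~\cite{PW25} for (a)--(c), and Lemmas~2.5 and~2.6 of~\cite{T09} for
(d) and~(e).
\begin{itemize}
\item[(a)] Chain rule: if $W=(W_1,\dots,W_n)$ and each~$W_k$ has
law~$\Pi$, then
\[
D(\Law(W)\,\|\,\Pi^{\otimes n})=\sum_{k=2}^n I(W_k;W_1,\dots,W_{k-1}).
\]
\item[(b)] Data processing: $I(U;F(V,\tau))\leq I(U;V)$ if~$F$ is
measurable and~$\tau$ is independent of $(U,V)$.
\item[(c)] $I(U;V)\leq D(\Law(U,V)\,\|\,\Law(U)\otimes\mu)$ for every
probability measure~$\mu$. (The right side equals
$I(U;V)+D(\Law(V)\,\|\,\mu)$.)
\item[(d)] Pinsker's inequality:
$\dtv(U,V)^2\leq\frac12 D(\Law(U)\,\|\,\Law(V))$.
\item[(e)] The Bretagnolle--Huber inequality, needed only for
Theorem~\ref{Thm2}:
$1-\dtv(U,V)\geq\frac12\exp\big(-D(\Law(U)\,\|\,\Law(V))\big)$.
\end{itemize}

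Section~\ref{shuffle} reduces the problem to the information about one
deleted point, and Section~\ref{deleted} estimates that information.
The two theorems are deduced in Sections~\ref{proof1} and~\ref{proof2}.

\section{Construction of the shuffled trajectory}
\label{shuffle}

Fix $n\geq1$. Let $S=(S_0,\dots,S_{n+1})$ be the chain with kernel~$\kP$
started from~$\Pi$; the two extra points~$S_0$ and~$S_{n+1}$ serve only to
avoid boundary cases. For $1\leq j\leq n$, let
\[
S^{(j)}=(S_0,\dots,S_{j-1},S_{j+1},\dots,S_{n+1})\in\Sigma^{n+1},
\]
with its entries renumbered $0,\dots,n$. Let~$J$ be uniform on
$\{1,\dots,n\}$ and let~$\tau$ be a uniform permutation of
$\{1,\dots,n-1\}$, with $S$, $J$, $\tau$ independent. Define
\[
V=(V_0,\dots,V_n)=S^{(J)},\qquad
W=(V_{\tau(1)},\dots,V_{\tau(n-1)},S_J).
\]
Note that the position~$J$ is not recorded in~$V$. To form~$W$, we put a
uniformly chosen entry of $(S_1,\dots,S_n)$ last and shuffle the others.
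So~$W$ is a uniformly random rearrangement of $(S_1,\dots,S_n)$.
In particular, $W$ is exchangeable, each~$W_k$ has law~$\Pi$, and
$L_n^W=L_n^S$.

\begin{lem}
\label{lem_chain}
We have $D(\Law(W)\,\|\,\Pi^{\otimes n})\leq n\,I(S_J;V)$.
\end{lem}

\begin{proof}
Let $2\leq k\leq n$. We have $W_n=S_J$, while $(W_1,\dots,W_{k-1})$ is a
function of $(V,\tau)$. By exchangeability and then~(b),
\[
I(W_k;W_1,\dots,W_{k-1})=I(W_n;W_1,\dots,W_{k-1})\leq I(S_J;V).
\]
Sum over~$k$ and apply~(a).
\end{proof}

\section{Controlling the information about the deleted point}
\label{deleted}

The only estimate on the chain that we need is

\begin{prop}
\label{prop_info}
Under Assumption~\ref{assump},
\[
I(S_J;V)\leq\frac{18\eps^2}{(1-\eps)\,n}.
\]
\end{prop}

\begin{proof}
Let $Z=(Z_0,\dots,Z_n)$ be the chain started from~$\Pi$, and let~$U$ have
law~$\Pi$ and be independent of~$Z$. The density of $(U,Z)$ with respect
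to $\Pi^{\otimes(n+2)}$, at the point $(u,z)$, is
$\prod_{k=1}^n p(z_{k-1},z_k)$. The density of $(S_j,S^{(j)})$ is the same
product with its $j$th factor replaced by $p(z_{j-1},u)p(u,z_j)$. Hence,
for every bounded measurable~$F$,
\begin{equation}
\label{insert}
\IE\big[F(S_j,S^{(j)})\big]=\IE\big[R_j\,F(U,Z)\big],
\quad\text{where}\quad
R_j=\frac{p(Z_{j-1},U)\,p(U,Z_j)}{p(Z_{j-1},Z_j)}.
\end{equation}
In particular $\IE[R_j]=1$. Averaging over~$j$ shows that
$R=\frac1n\sum_{j=1}^nR_j$ is the likelihood ratio of $\Law(S_J,V)$ with
respect to $\Law(U,Z)=\Pi\otimes\Law(Z)$. Since~$S_J$ has law~$\Pi$,
fact~(c) and the inequality $\ln t\leq t-1$ give
\begin{equation}
\label{info_var}
I(S_J;V)\leq\IE[R\ln R]\leq\IE[R(R-1)]=\Var(R).
\end{equation}

We start with the diagonal terms of this variance. By
Assumption~\ref{assump},
$|p(x,u)p(u,y)-p(x,y)|\leq3\eps+\eps^2\leq4\eps$, so
\begin{equation}
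\label{diag}
\Var(R_j)=\int\frac{\big(p(x,u)p(u,y)-p(x,y)\big)^2}{p(x,y)}
\,\Pi(dx)\Pi(du)\Pi(dy)\leq\frac{16\eps^2}{1-\eps}.
\end{equation}

Now let $i<j$. The entries of~$S^{(i)}$ numbered $j-1$ and~$j$ are~$S_j$
and~$S_{j+1}$. Applying~\eqref{insert} with index~$i$ and $F(U,Z)=R_j$,
we get
\[
\IE[R_iR_j]
=\IE\Big[p(S_j,S_i)\,\frac{p(S_i,S_{j+1})}{p(S_j,S_{j+1})}\Big]
=\IE[p(S_j,S_i)],
\]
because, given $S_0,\dots,S_j$, the fraction has conditional mean
$\int p(S_i,y)\Pi(dy)=1$. With $h=p-1$, this reads
\[
\Cov(R_i,R_j)=\int h(s_j,s_i)\prod_{k=i}^{j-1}p(s_k,s_{k+1})
\,\Pi(ds_i)\cdots\Pi(ds_j).
\]
For $k=i,\dots,j-1$ in turn, replace $p(s_k,s_{k+1})$ by $h(s_k,s_{k+1})$.
This does not change the integral. Indeed, in the difference the
variable~$s_k$ occurs only once, as the second argument of a factor~$h$,
and $\int h(x,y)\Pi(dy)=0$ for all~$x$. At the end the integrand is a
product of $j-i+1$ factors~$h$, and so
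\begin{equation}
\label{offdiag}
\Cov(R_i,R_j)\leq\eps^{j-i+1}.
\end{equation}

By~\eqref{diag} and~\eqref{offdiag},
\[
\Var(R)\leq\frac1n\Big(\frac{16\eps^2}{1-\eps}
+2\sum_{m\geq1}\eps^{m+1}\Big)=\frac{18\eps^2}{(1-\eps)\,n},
\]
and the claim follows from~\eqref{info_var}.
\end{proof}

\section{Proof of Theorem~\ref{Main_Thm}}
\label{proof1}

Lemma~\ref{lem_chain} and Proposition~\ref{prop_info} give
\begin{equation}
\label{entropy}
D(\Law(W)\,\|\,\Pi^{\otimes n})\leq\frac{18\eps^2}{1-\eps}.
\end{equation}
Since $L_n^S=L_n^W$, Pinsker's inequality yields
\begin{equation}
\label{stationary}
\dtv(L_n^S,L_n^Y)\leq\dtv\big(W,(Y_1,\dots,Y_n)\big)
\leq\frac{3\eps}{\sqrt{1-\eps}}.
\end{equation}
The law of $(X_1,\dots,X_n)$ has density $\nu(x_1)$ with respect to that
of $(S_1,\dots,S_n)$, so
$\dtv(L_n^X,L_n^S)\leq\frac12\int|\nu-1|\,d\Pi\leq\eps/2$.
For $\eps\leq\frac14$ we conclude that
\[
\dtv(L_n^X,L_n^Y)\leq\Big(\frac12+2\sqrt3\Big)\eps\leq4\eps,
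\]
and for $\eps>\frac14$ the bound is trivial.
\qed

\section{Proof of Theorem~\ref{Thm2}}
\label{proof2}

The density $\nu(x_1)$ is at least $1-\eps$. So, for every measurable
set~$A$,
\begin{align*}
1-\big(\IP[L_n^X\in A]-\IP[L_n^Y\in A]\big)
&=\IP[L_n^X\notin A]+\IP[L_n^Y\in A]\\
&\geq(1-\eps)\big(\IP[L_n^S\notin A]+\IP[L_n^Y\in A]\big)\\
&\geq(1-\eps)\big(1-\dtv(L_n^S,L_n^Y)\big)\\
&\geq\frac{1-\eps}{2}\exp\Big(-\frac{18\eps^2}{1-\eps}\Big).
\end{align*}
The last step uses the first inequality in~\eqref{stationary}, fact~(e)
and~\eqref{entropy}. Taking the infimum over~$A$ finishes the proof.
\qed

\end{document}
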